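\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\col}{\mathrm{col}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\conc}{{}^{\frown}}

\title[Partition relations for $\omega_1^2$]{Partition relations for
$\omega_1^2$, ultrafilter trees and monochromatic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\omega_1^2\to(\omega_1\omega,3,\ldots,3)^2$ for
any finite number of colors. Under the continuum hypothesis, we show that
$\omega_1\omega$ cannot be replaced by $\omega_1(\omega+1)+1$, and that
$\omega_1^2\nrightarrow(\omega_1\omega,G)^2$ for some finite $K_4$-free
graph $G$.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with two problems on partitions of the ordinal
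$\omega_1^2$, both of which come from the work of Erd\H{o}s and Hajnal.
To state them, let $\alpha,\beta$ be ordinals and $G_1,\ldots,G_k$ be
graphs. The relation
\[
\alpha\to(\beta,G_1,\ldots,G_k)^2
\]
means that for every coloring $\chi:[\alpha]^2\to\{0,\ldots,k\}$, either
some set of order type $\beta$ has all its pairs of color $0$, or for
some $c\geqslant1$ the pairs of color $c$ contain a copy of $G_c$, not
necessarily induced. An integer $m$ stands for the complete graph $K_m$.
All products are ordinal products.

Erd\H{o}s and Hajnal proved that $\omega_1^2\to(\omega_1\alpha,3)^2$ for
every $\alpha<\omega_1$, and that the continuum hypothesis CH implies
$\omega_1\omega\nrightarrow(\omega_1\omega,3)^2$ (see \cite{EH1},
\cite{EH2}). CH also implies $\omega_1^2\nrightarrow(\omega_1^2,3)^2$
\cite{H}, so the positive relation cannot simply be iterated to handle
more colors. Nevertheless, Baumgartner and Hajnal \cite{BH} proved in
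1987 that
\[
\omega_1^2\to(\omega_1\omega,3,3)^2,
\]
while $\omega_1^2\nrightarrow(\omega_1\omega,4)^2$ under CH. The first
problem, which is Problem 1171 in \cite{EP}, asks whether the positive
relation holds with any finite number $k$ of triangles. Under Martin's
axiom it does, because Baumgartner \cite{B} showed that
$\mathrm{MA}_{\aleph_1}$ implies
$\omega_1\omega\to(\omega_1\omega,m)^2$ for all finite $m$ (see also
\cite{G} for recent work under that axiom). As far as we know, already
the case $k=3$ was open in ZFC. We solve the problem in a stronger form.
Write $K_{n,n,\lambda}$ for the complete tripartite graph with parts of
sizes $n$, $n$ and $\lambda$.

\begin{thm}\label{thm:main}
Let $\kappa$ be an infinite cardinal with $\kappa^{<\kappa}=\kappa$, and
let $n$ be a positive integer. Then, for any finite number of colors,
\[
(\kappa^+)^2\to(\kappa^+\kappa,K_{n,n,\kappa^+},\ldots,K_{n,n,\kappa^+})^2.
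\]
\end{thm}

The hypothesis always holds for $\kappa=\omega$, which gives:

\begin{cor}
$\omega_1^2\to(\omega_1\omega,G_1,\ldots,G_k)^2$ whenever
$G_1,\ldots,G_k$ are finite graphs of chromatic number at most $3$. In
particular, $\omega_1^2\to(\omega_1\omega,3,\ldots,3)^2$ for any finite
number of colors.
\end{cor}

The theorem of Erd\H{o}s and Hajnal suggests that $\omega_1\omega$ might
be replaced here by any $\omega_1\alpha$ with $\alpha$ countable. Under
CH, this fails as soon as there are two triangles.

\begin{thm}\label{thm:sharp}
If $\kappa$ is regular and $2^\kappa=\kappa^+$, then
$(\kappa^+)^2\nrightarrow(\kappa^+(\kappa+1)+1,3,3)^2$.
\end{thm}

The second problem is due to Erd\H{o}s (\cite{E}, and Problem 597 in
\cite{EP}). It asks whether $\omega_1^2\to(\omega_1\omega,G)^2$ for every
graph $G$ on at most $\aleph_1$ vertices which contains neither $K_4$ nor
$K_{\aleph_0,\aleph_0}$, and whether this is at least true for finite
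$G$. Under CH, both answers are negative.

\begin{thm}\label{thm:graph}
There is a finite $K_4$-free graph $G$ such that
$(\kappa^+)^2\nrightarrow(\kappa^+\kappa,G)^2$ whenever $\kappa$ is
regular and $2^\kappa=\kappa^+$.
\end{thm}

Together with Baumgartner's theorem, this shows that the finite case of
the second problem is independent of ZFC.

The proof of Theorem \ref{thm:main} is based on the method used by Nguyen
Van Th\'e \cite{NVT} for the Ramsey property of convexly ordered
ultrametric spaces. There, a space is viewed as the set of leaves of a
lexicographically ordered tree of finite height, and colorings are made
constant on a subtree whose branchings lie in an ultrafilter. We index
columns of $\omega_1\times\omega_1$ by such a space, in such a way that
the distance between two columns controls the colors between them. Two
other ingredients are borrowed from the proof of the balanced extension
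of the Erd\H{o}s--Rado theorem by Baumgartner, Hajnal and Todorcevic
\cite{BHT}: reflecting one point into an elementary submodel, and
stacking such reflections until a color pattern repeats. The
counterexamples follow the classical diagonalization scheme of \cite{H},
\cite{EH2} and \cite{BH}.

\section{Trees, ultrametric spaces and blocks}

Throughout, $\kappa$ is an infinite regular cardinal and
$\lambda=\kappa^+$. Note that $\kappa^{<\kappa}=\kappa$ implies
regularity.

For $h<\omega$, let $\kappa^{\leqslant h}$ be the tree of sequences of
length at most $h$ with values in $\kappa$, and let $\kappa^h$ be its set
of leaves. For distinct leaves $s,t$, let $\Delta(s,t)$ be the least $i$
with $s(i)\neq t(i)$. With the distance $2^{-\Delta(s,t)}$ and the
lexicographical ordering, $\kappa^h$ is a convexly ordered ultrametric
space, that is, its balls are intervals.

A subtree $T$ of $\kappa^{\leqslant h}$ is \emph{full} when it is
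nonempty, it is closed under initial segments, and each of its nodes of
length less than $h$ has $\kappa$ immediate successors in $T$.
Enumerating these successors increasingly gives an isomorphism
$\pi_T:\kappa^{\leqslant h}\to T$. On the leaves, $\pi_T$ is an order
preserving isometry, and $\pi_T(s)(i)\geqslant s(i)$ for all $i<h$. The
next lemma is the ultrafilter argument of \cite[Section 4]{NVT}.

\begin{lemma}\label{lem:tree}
Every coloring of $\kappa^h$ with finitely many colors is constant on the
leaves of a full subtree.
\end{lemma}

\begin{proof}
Fix an ultrafilter $\mathcal U$ on $\kappa$ all of whose members have
size $\kappa$. Working from the leaves to the root, give a node $u$ the
color that $u\conc\xi$ has for $\mathcal U$-almost all $\xi$. The nodes
all of whose initial segments have the color of the root form the
required subtree.
\end{proof}

We identify the ordinal $\lambda^2$ with $V=\lambda\times\lambda$,
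ordered lexicographically. For $x=(\gamma,\beta)$, put $\col(x)=\gamma$
and $\hgt(x)=\beta$. The sets $\{\gamma\}\times\lambda$ are the
\emph{columns}, and a \emph{block} is a subset of size $\lambda$ of a
single column. A set $X\subseteq V$ is \emph{large} when it contains
blocks in $\lambda$ many columns, and \emph{small} otherwise. Since
$\lambda$ is regular, a union of $\kappa$ small sets is small.

A bounded subset of $V$ of order type $\lambda$ meets at most $\kappa$
columns, so it contains a block. Moreover, every block is cofinal in its
column. Hence a set of order type $\lambda\kappa$ contains a
$\kappa$-sequence of blocks in strictly increasing columns, and a set of
order type $\lambda(\kappa+1)+1$ contains such a sequence of length
$\kappa+1$.

\section{The positive partition relation}

In this section and the next, we assume $\kappa^{<\kappa}=\kappa$, and we
fix a positive integer $n$ and a coloring $\chi:[V]^2\to\{0,\ldots,k\}$.
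Let $C=\{1,\ldots,k\}$. For $p\in V$, $c\in C$ and a block $A$, put
\[
N_c(p)=\{q\neq p:\chi\{p,q\}=c\},\qquad
L(p,A)=\{c\in C:|N_c(p)\cap A|=\lambda\}.
\]
Note that $L(p,A)$ can only decrease when $A$ is replaced by a smaller
block. Theorem \ref{thm:main} will be deduced from the following
statement about arbitrary colorings, which is proved in section 4.

\begin{thm}\label{thm:canonical}
There are a set $K\subseteq C$, sets $P_c\subseteq V$ of size $n$ for
$c\in K$, and blocks $(A_\xi)_{\xi<\kappa}$ in strictly increasing
columns, such that:
\begin{enumerate}
\item[(i)] $A_\xi\subseteq N_c(p)$ whenever $\xi<\kappa$, $c\in K$ and
$p\in P_c$;
\item[(ii)] $L(p,A_\xi)\subseteq K$ whenever $p\in A_\eta$ and
$\eta\neq\xi$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no color in $C$ contains $K_{n,n,\lambda}$. Take $K$, $P_c$
and $A_\xi$ as in Theorem \ref{thm:canonical}. We shrink each block
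finitely many times, which preserves (i) and (ii).

First, for every $c\in C$, each block $A$ contains a block $A'$ such that
$c\notin L(p,A')$ for all $p\in A'$. Otherwise we could start from $A$
and, $2n$ times in succession, pick a point $p$ of the current block $A'$
with $c\in L(p,A')$ and replace $A'$ by $A'\cap N_c(p)$. The $2n$ chosen
points and the last block would contain $K_{n,n,\lambda}$ in color $c$.
So we may assume that $L(p,A_\xi)=\emptyset$ for $p\in A_\xi$. Let $U$ be
the union of the blocks at this stage. Then $L(p,A_\xi)\subseteq K$ for
all $p\in U$ and all $\xi$.

Next, let $\xi<\kappa$ and $c\in K$. Consider the finite sets
$R\subseteq U$ for which
\[
A_\xi\cap\bigcap_{p\in R}N_c(p)
\]
is a block. The empty set is one of them. Each has fewer than $n$
elements, since otherwise $P_c$, $R$ and that block would contain
$K_{n,n,\lambda}$ in color $c$. Choose a maximal such set $R_{\xi,c}$ and
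replace $A_\xi$ by the corresponding block. Then $c\notin L(p,A_\xi)$ for
$p\in U\smallsetminus R_{\xi,c}$. Do this for each $\xi$ and successively
for each $c\in K$. Then delete from the blocks all the sets $R_{\xi,c}$,
which together have at most $\kappa$ points.

Now $L(p,A_\xi)=\emptyset$ for all $\xi$ and all
$p\in W=\bigcup_{\eta<\kappa}A_\eta$. Thus each point of $W$ is joined by
a nonzero color to at most $\kappa$ points of $W$. By a recursion of
length $\lambda$ which visits each block $\lambda$ times, we can choose
distinct points of $W$, each joined in color $0$ to all the earlier ones.
They form a set of order type $\lambda\kappa$.
\end{proof}

\section{Blocks indexed by convexly ordered ultrametric spaces}

We now prove Theorem \ref{thm:canonical}. The difficulty is that
shrinking the blocks in order to obtain (i) for one color may make (i)
impossible for another. We therefore prepare several candidates for $K$
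at once, one for each distance in an ultrametric space.

\subsection{Arrays -- Saturating the colors}

Let $\tau=(\tau_0,\ldots,\tau_{h-1})$ be a sequence of subsets of $C$. An
\emph{array of type $\tau$} is a family $\m A=(A_s)_{s\in\kappa^h}$ of
blocks, whose columns strictly increase with $s$, such that:
\begin{quote}
$(*)$ For all $s\in\kappa^h$ and $i<h$, there is $\theta<\kappa$ such
that $L(p,A_s)\subseteq\tau_i$ whenever $p\in A_t$, $t\neq s$,
$\Delta(s,t)=i$ and $t(i)\geqslant\theta$.
\end{quote}
An array of empty type is a single block. A set $X$ \emph{contains}
$\m A$ when it contains all its blocks. A \emph{refinement} of $\m A$ is
a family of blocks $(A'_s)_{s\in\kappa^h}$ such that, for some full
subtree $T$, we have $A'_s\subseteq A_{\pi_T(s)}$ for all $s$. By the
properties of $\pi_T$, a refinement is an array of the same type. A
refinement of a refinement is again a refinement.

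\begin{lemma}\label{lem:sequence}
Let $\m A$ be an array of type $\tau$ and let $i<h$. There is an
increasing sequence $(s_\xi)_{\xi<\kappa}$ of leaves such that
$L(p,A_{s_\xi})\subseteq\tau_i$ whenever $\xi<\eta$ and
$p\in A_{s_\eta}$.
\end{lemma}

\begin{proof}
Use leaves which vanish outside the coordinate $i$. Choose $s_\eta(i)$
larger than $s_\xi(i)$, and larger than the bound given by $(*)$ for
$s_\xi$ and $i$, for all $\xi<\eta$. This is possible because $\kappa$ is
regular.
\end{proof}

For an array $\m A$ and $c\in C$, let $D_c(\m A)$ be the set of all
$p\in V$ such that $N_c(p)$ contains $\m A$. Put
\[
w(\m A)=\sum_{c\in C}\min(n,|D_c(\m A)|),\qquad
K(\m A)=\{c\in C:|D_c(\m A)|\geqslant n\}.
\]
Let $E(\m A)$ be the union of the sets $D_c(\m A)$ with
$c\in C\smallsetminus K(\m A)$. It is a finite set.

The sets $D_c$ can only grow under refinement. Call $\m A$
\emph{saturated} when no refinement has a larger value of $w$. Since
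$w\leqslant nk$, every array has a saturated refinement.

\begin{lemma}\label{lem:saturated}
Let $\m A$ be saturated and let $p\in V\smallsetminus E(\m A)$.
\begin{enumerate}
\item[(a)] If $c\in L(p,A_s)$ for all leaves $s$ of some full subtree,
then $c\in K(\m A)$.
\item[(b)] There is a full subtree such that
$L(p,A_s)\subseteq K(\m A)$ for all its leaves $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $T$ be the subtree. The blocks $A_{\pi_T(s)}\cap N_c(p)$
form a refinement $\m A'$ with $p\in D_c(\m A')$. If $c\notin K(\m A)$,
then $|D_c(\m A)|<n$ and $p\notin D_c(\m A)$. So $w(\m A')>w(\m A)$, a
contradiction. For (b), use Lemma \ref{lem:tree} to make
$s\mapsto L(p,A_s)$ constant on the leaves of a full subtree, and apply
(a).
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $X$ is large and that every large subset of $X$ contains an
array of type $\tau$. Then there are a large $X'\subseteq X$ and a set
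$K\subseteq C$ such that every large subset of $X'$ contains a saturated
array $\m A$ of type $\tau$ with $K(\m A)=K$.
\end{lemma}

\begin{proof}
Otherwise, go through the finitely many sets $K\subseteq C$, passing each
time to a large subset which contains no such array for that $K$. The
last set contains no saturated array of type $\tau$. But it contains an
array of type $\tau$, and hence a saturated refinement of that array.
\end{proof}

\subsection{Reflection -- Adding a distance}

\begin{lemma}\label{lem:step}
Suppose that $Y$ is large and that every large subset of $Y$ contains a
saturated array $\m B$ of type $\tau$ with $K(\m B)=K$. Then $Y$ contains
an array of type $(K,\tau_0,\ldots,\tau_{h-1})$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a sufficiently large regular cardinal. Since
$\kappa^{<\kappa}=\kappa$, there is an elementary submodel $M$ of
$H(\Theta)$ of size $\kappa$ which is closed under sequences of length
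less than $\kappa$ and satisfies
$\kappa\cup\{\kappa,\lambda,\chi,Y\}\subseteq M$. The union of the small
sets belonging to $M$ is small, so we can fix $p^*\in Y$ outside it. Then
every subset of $V$ which belongs to $M$ and contains $p^*$ is large. In
particular, $\col(p^*)>\gamma$ for every $\gamma\in M\cap\lambda$.

We choose by recursion arrays $\m B^\xi=(B^\xi_s)_{s\in\kappa^h}\in M$
for $\xi<\kappa$. At stage $\xi$, let $Y_\xi$ be the set of all $p\in Y$
whose column is above all the columns used by the arrays $\m B^\eta$ with
$\eta<\xi$, and which satisfy
\[
L(p,B^\eta_s)=L(p^*,B^\eta_s)
\]
for all $\eta<\xi$ and all $s\in\kappa^h$ with entries less than $\xi$.
There are fewer than $\kappa$ such pairs $(\eta,s)$. So the family of the
values $L(p^*,B^\eta_s)$ belongs to $M$, as does the sequence
$(\m B^\eta)_{\eta<\xi}$. Therefore $Y_\xi\in M$. Since $p^*\in Y_\xi$,
this set is large. By hypothesis and elementarity, it contains a
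saturated array $\m B^\xi\in M$ of type $\tau$ with $K(\m B^\xi)=K$.

The finite set $E(\m B^\xi)$ belongs to $M$, so it does not contain
$p^*$. By Lemma \ref{lem:saturated}(b), there is a full subtree $T_\xi$,
not necessarily in $M$, such that $L(p^*,B^\xi_s)\subseteq K$ for all its
leaves $s$. Put
\[
A_{\xi\conc s}=B^\xi_{\pi_{T_\xi}(s)}\qquad(\xi<\kappa,\ s\in\kappa^h).
\]
These blocks are contained in $Y$, and their columns increase with their
indices. Condition $(*)$ for $i\geqslant1$ holds because, for fixed
$\xi$, they form a refinement of $\m B^\xi$. For $i=0$, fix a leaf
$\eta\conc s$, and take $\theta<\kappa$ larger than $\eta$ and than all
the entries of $\pi_{T_\eta}(s)$. If $\xi\geqslant\theta$ and
$p\in A_{\xi\conc t}$, then $p\in Y_\xi$, and so
\[
L(p,A_{\eta\conc s})=L(p^*,A_{\eta\conc s})\subseteq K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
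We construct large sets $V=X_0\supseteq X_1\supseteq\cdots$ and subsets
$J_0,J_1,\ldots$ of $C$ such that every large subset of $X_j$ contains an
array of type $(J_{j-1},\ldots,J_0)$. For $j=0$, this only says that
large sets contain blocks. Given $X_j$, Lemma \ref{lem:dense} provides
$X_{j+1}$ and $J_j$ such that every large subset of $X_{j+1}$ contains a
saturated array $\m A$ of type $(J_{j-1},\ldots,J_0)$ with
$K(\m A)=J_j$. By Lemma \ref{lem:step}, every large subset of $X_{j+1}$
then contains an array of type $(J_j,\ldots,J_0)$, and the construction
continues.

There are $i<j\leqslant2^k$ with $J_i=J_j$. Call this set $J$. We thus
have an array $\m A$ such that $K(\m A)=J$ and $J$ occurs in the type of
$\m A$. By Lemma \ref{lem:sequence}, we can extract from $\m A$ a
sequence $(A_\xi)_{\xi<\kappa}$ of blocks in increasing columns such that
\begin{equation}\label{eq:down}
L(p,A_\xi)\subseteq J\qquad\text{whenever $\xi<\eta$ and $p\in A_\eta$.}
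\end{equation}
This sequence is an array of type $(J)$. Replace it by a saturated
refinement $\m A'$, whose blocks we still call $A_\xi$, and let
$K=K(\m A')$. Then \eqref{eq:down} still holds, and $J\subseteq K$. For
$c\in K$, let $P_c$ consist of $n$ points of $D_c(\m A')$. This gives
(i), and also (ii) for $\xi<\eta$.

It remains to obtain (ii) for $\xi>\eta$. Delete the finite set
$E(\m A')$ from the blocks. In the tree $\kappa^{\leqslant1}$, any
$\kappa$ leaves are the leaves of a full subtree. So by Lemma
\ref{lem:saturated}(a), every remaining point $p$ has a bound
$\theta(p)<\kappa$ such that $L(p,A_\xi)\subseteq K$ for all
$\xi\geqslant\theta(p)$. Shrink each $A_\eta$ to a block on which
$\theta(p)$ has a constant value $\theta_\eta$. Finally, keep only a set
of $\kappa$ indices in which $\eta<\xi$ implies
$\theta_\eta\leqslant\xi$.
\end{proof}

\section{Negative partition relations}

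In this section, $\kappa$ is regular and $2^\kappa=\lambda$. Fix
injections $e_\beta:\beta\to\kappa$ for $\beta<\lambda$. A \emph{target}
is a subset of $V$ which meets exactly $\kappa$ columns, each of them in
exactly $\kappa$ points. There are $\lambda^\kappa=\lambda$ targets.
Enumerate them as $(S_\xi)_{\xi<\lambda}$, and enumerate $V$ without
repetition as $(x_\xi)_{\xi<\lambda}$.

Both counterexamples are obtained by drawing arrows according to the
following scheme. Each construction specifies when a target is
\emph{admissible} for a point. At stage $\xi$, let $x=x_\xi$. Consider
the targets $S_\eta$ with $\eta<\xi$ which are admissible for $x$ and
contained in $\{x_\zeta:\zeta<\xi\}$, and arrange them in a sequence of
length at most $\kappa$. Choose successively a point $y_i$ in the $i$-th
of them, and draw the arrows $x\to y_i$. We call $(y_i)$ the \emph{list}
of $x$. We always require:
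\begin{enumerate}
\item[(0)] For all $j<i$, $\col(y_i)\neq\col(y_j)$ and there is no arrow
$y_j\to y_i$.
\end{enumerate}
In particular, each point sends at most one arrow to each column. Hence
rule (0) forbids fewer than $\kappa$ columns for $y_i$, and fewer than
$\kappa$ points in each of the other columns. All further rules will have
the same property, so the choice of $y_i$ is always possible.

Let $\Gamma$ be the resulting undirected graph. Arrows go backwards in
the enumeration of $V$, so there is no directed cycle. Moreover:
\begin{quote}
$(\dagger)$ If a target $S$ is admissible for all the points of a block
$A$, then $\Gamma$ has an edge between $A$ and $S$.
\end{quote}
Indeed, $A$ contains points $x_\xi$ with $\xi$ arbitrarily large.

\subsection{One more column -- Two triangles}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Call $S$ admissible for $x$ when $\col(y)<\col(x)<\hgt(y)$ for all
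$y\in S$. For points $q,r$ with $\col(r)<\hgt(q)$, put
\[
Z(q,r)=\{\gamma<\hgt(q):e_{\hgt(q)}(\gamma)<e_{\hgt(q)}(\col(r))\},
\]
and put $Z(q,r)=\emptyset$ for all other pairs. These sets have size less
than $\kappa$. We add two rules for the choice of $y_i$:
\begin{enumerate}
\item[(1)] $\col(x)\in Z(y_j,y_i)$ for all $j<i$.
\item[(2)] $\col(y_i)\notin Z(y_j,y_l)$ for all $j,l<i$.
\end{enumerate}
Rule (1) asks that $e_{\hgt(y_j)}(\col(y_i))$ exceed
$e_{\hgt(y_j)}(\col(x))$. So both rules forbid fewer than $\kappa$
columns.

By (1), a point which sends arrows to two points $q$ and $r$ has its
column in $Z(q,r)\cup Z(r,q)$. By (0) and (2), each term $y_i$ of the
list of $x$ is therefore adjacent to at most one earlier term. So we can
give the edges $\{x,y_i\}$ the colors $1$ and $2$, by recursion on $i$,
in such a way that $\{x,y_i\}$ and $\{x,y_j\}$ have different colors
whenever $y_i$ and $y_j$ are adjacent. Give color $0$ to the pairs which
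are not edges of $\Gamma$. In any triangle of $\Gamma$, the vertex
enumerated last sends arrows to the other two. Hence there is no triangle
of color $1$ or of color $2$.

A set of order type $\lambda(\kappa+1)+1$ contains blocks
$(A_\xi)_{\xi\leqslant\kappa}$ in increasing columns. From each $A_\xi$
with $\xi<\kappa$, choose $\kappa$ points whose heights exceed the index
of the column of $A_\kappa$. They form a target which is admissible for
all the points of $A_\kappa$. By $(\dagger)$, the set contains a pair of
nonzero color.
\end{proof}

\subsection{Oriented neighborhoods -- Omitting a finite graph}

Let $H$ be the Gr\"otzsch graph. Its vertices are $u_i,v_i$ for
$i\in\mathbb Z_5$, together with one more vertex $o$. Its edges are
$v_iv_{i+1}$, $u_iv_{i-1}$, $u_iv_{i+1}$ and $ou_i$. It has no triangle.
In an oriented graph, call \emph{bypass} a quadruple of vertices with
$a\to b\to c\to d$ and $a\to d$. The next lemma is the well-known reason
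why $H$ is not the diagram of an ordered set (see \cite{P}).

\begin{lemma}\label{lem:bypass}
Every orientation of $H$ without directed cycles contains a bypass.
\end{lemma}

\begin{proof}
Put $f(a,b)=1$ and $f(b,a)=-1$ when $a\to b$. If there is no bypass, then
$f$ sums to zero around every $4$-cycle. Using first the cycles
$v_{i-1}v_iv_{i+1}u_i$, then a shift of indices, and then the cycles
$u_{i-1}v_iu_{i+1}o$, we get
\begin{align*}
2\sum_i f(v_i,v_{i+1})
&=\sum_i\bigl(f(v_{i-1},u_i)+f(u_i,v_{i+1})\bigr)\\
&=\sum_i\bigl(f(u_{i-1},v_i)+f(v_i,u_{i+1})\bigr)\\
&=\sum_i\bigl(f(u_{i-1},o)+f(o,u_{i+1})\bigr)=0.
\end{align*}
This is impossible, because a sum of five odd numbers is odd.
\end{proof}

\begin{lemma}\label{lem:G}
There is a finite $K_4$-free graph $G$ in which the neighborhood of every
vertex contains a copy of $H$.
\end{lemma}

\begin{proof}
Let $H^+$ be obtained from $H$ by adding an apex joined to all the
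vertices. It is $K_4$-free and has $12$ vertices. The vertex set of $G$
is $(\mathbb Z_{12})^{12}$, with coordinates indexed by $\mathbb Z_{12}$.
On each line parallel to the $i$-th axis, place a copy of $H^+$ whose
apex is the point of that line with coordinate sum $i$. Every vertex is
then the apex of some copy. Two of these lines share at most one point,
and pairwise adjacent vertices lie on a common line. So $G$ is
$K_4$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
This time, call $S$ admissible for $x$ when $\col(y)>\col(x)$ for all
$y\in S$, so that arrows go to higher columns. For points $p,y$ with
$\col(y)<\col(p)$, write $e_p(y)$ for $e_{\col(p)}(\col(y))$. Besides
(0), we require the following for each $j<i$ such that
$\col(y_i)<\col(y_j)$:
\begin{enumerate}
\item[(3)] $e_{y_j}(y_i)>e_{y_j}(x)$, and $e_{y_j}(y_i)>e_{y_j}(y_l)$ for
all $l<i$ with $\col(y_l)<\col(y_j)$.
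\item[(4)] There are no $l<i$ and $z$ such that $y_l\to z\to y_i$ and
$e_{y_j}(z)<e_{y_j}(y_i)$.
\end{enumerate}
Rule (3) forbids fewer than $\kappa$ columns. Once the column of $y_i$ is
fixed, fewer than $\kappa$ columns are possible for $z$ in (4). Each of
them gives, for each $l$, at most one point $z$, and so at most one
forbidden point. Thus the construction can be carried out.

\begin{claim}
For every $p\in V$, the set $\{y:y\to p\}$ contains no bypass.
\end{claim}

First suppose that $x\to y$, $x\to p$ and $y\to p$. By (0), $p$ precedes
$y$ in the list of $x$. By (3), it follows that $e_p(x)<e_p(y)$.

Now suppose that $a\to b\to c\to d$ and $a\to d$, and that these four
points send arrows to $p$. By the previous remark,
\[
e_p(b)<e_p(c)<e_p(d),
\]
and $p$ precedes both $b$ and $d$ in the list of $a$. If $d$ precedes $b$
in that list, then (3) with $(y_i,y_j,y_l)=(b,p,d)$ gives
$e_p(b)>e_p(d)$, a contradiction. If $b$ precedes $d$, then (4) fails for
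$(y_i,y_j,y_l)=(d,p,b)$ and $z=c$. This proves the claim.

Suppose that $\Gamma$ contains a copy of the graph $G$ of Lemma
\ref{lem:G}, and let $p$ be a vertex of this copy in the highest possible
column. All its neighbors in the copy send arrows to $p$, and they
contain a copy of $H$. By Lemma \ref{lem:bypass}, this contradicts the
claim. So $\Gamma$ contains no copy of $G$.

Finally, a set of order type $\lambda\kappa$ contains blocks
$(A_\xi)_{\xi<\kappa}$ in increasing columns. Choosing $\kappa$ points in
each $A_\xi$ with $\xi>0$ gives a target which is admissible for all the
points of $A_0$. By $(\dagger)$, the set contains an edge of $\Gamma$.
\end{proof}

\section{Remarks and further questions}

Theorems \ref{thm:main} and \ref{thm:graph} do not determine exactly
which finite graphs $G$ satisfy $\omega_1^2\to(\omega_1\omega,G)^2$ under
CH. All graphs of chromatic number at most $3$ do. On the other hand, the
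last proof shows that in such a graph, every nonempty subgraph has a
vertex whose neighborhood can be oriented without directed cycles and
without bypasses. For the version of Erd\H{o}s's question which allows
infinite graphs, we have shown that a positive answer is not provable in
ZFC, but we do not know whether it is refutable in ZFC. Finally, apart
from the regularity of $\kappa$, the assumption $\kappa^{<\kappa}=\kappa$
was used only in Lemma \ref{lem:step}. It would be interesting to know
whether Theorem \ref{thm:main} holds for every regular $\kappa$.

\end{document}
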